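\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{remarks}[proposition]{Remarks}

\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\va}{\varepsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Mod}[1]{{}_{#1}{\mathcal M}^{\rm fd}}
\newcommand{\piv}{{\mathfrak g}}

\begin{document}
\title[Morita invariance of the involutory property]
{Morita invariance of the involutory property}
\author{Claude}
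\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, in arbitrary characteristic, that a finite dimensional Hopf algebra which is Morita equivalent to an involutory semisimple Hopf algebra is involutory. Hence the validity of Kaplansky's fifth conjecture for a semisimple Hopf algebra depends only on the braided category of modules over its quantum double. We also show that in characteristic zero a finite dimensional quasi-Hopf algebra is semisimple if and only if it has an involutory twist. Finally, we settle a conjecture of Bulacu, Caenepeel and Torrecillas: the double of an involutory quasi-Hopf algebra is involutory when the dimension is non-zero in the ground field, while in every characteristic $p>0$ there is a counterexample of dimension $p^4$.
\end{abstract}
\maketitle

\section*{Introduction}
Kaplansky's fifth conjecture \cite{kap} predicts that a semisimple Hopf algebra is involutory, that is, that its antipode $S$ satisfies $S^2=\id$. Larson and Radford \cite{lr1, lr2} proved it in characteristic zero. In characteristic $p>0$, Etingof and Gelaki \cite{eg} proved it for Hopf algebras that are also cosemisimple, by lifting them to characteristic zero, and deduced it for $p$ large with respect to the dimension. These arguments depend on the non-vanishing of $\Tr(S^2)$. This trace is zero for every semisimple Hopf algebra that is not cosemisimple, for instance for the algebra of functions on a finite group of order divisible by $p$.

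The same trace is behind the categorical reading of the involutory property, which led Bulacu, Caenepeel and Torrecillas \cite{bct} to their notion of involutory quasi-Hopf algebra. In characteristic zero, $\Tr(S^2)$ can be read off from the category of representations, and it decides whether $S^2=\id$. When the trace vanishes, it is no longer clear that the involutory property has a categorical meaning. In fact, in characteristic $p$ an involutory Hopf algebra may have a twist that is not involutory, see Example~\ref{ex:jordan}. On the positive side, Aljadeff, Etingof, Gelaki and Nikshych \cite{aegn} showed that the class of involutory cosemisimple Hopf algebras is stable under twists. For the general problem of the behaviour of the antipode under twisting we refer to Negron and Ng \cite{nn}.

Our main result, Theorem~\ref{th:main}, shows that for semisimple Hopf algebras the involutory property is categorical in a strong sense. Two finite dimensional Hopf algebras are Morita equivalent when the categories of modules over their quantum doubles are equivalent as braided categories. We prove the following, over an algebraically closed field of any characteristic.

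\medskip
\noindent{\it If $H$ is an involutory semisimple Hopf algebra, then every finite dimensional Hopf algebra $K$ which is Morita equivalent to $H$ is involutory.}
\medskip

Here $K$ need not be semisimple or cosemisimple, and there is no condition on the dimension. The theorem contains the result of \cite{aegn} quoted above. It also covers the twists of $H$ itself, and any succession of twists, cocycle deformations and duals. The conclusion does not come for free from the existence of a pivotal structure on the center: Lin and Zheng \cite{lz} recently found a complex fusion category that is not pivotal although its center is.

We stress that we do not prove Kaplansky's conjecture. What we obtain is that it holds either for all semisimple Hopf algebras in a Morita class or for none of them.

The key step is a statement on module algebras. If $H$ is involutory and semisimple, and $A$ is a finite dimensional $H$-simple algebra whose only invariants are the scalars, then the invariant form on $A$ is a trace. This is an algebraic analogue of the theorem of H{\o}egh-Krohn, Landstad and St{\o}rmer \cite{hls} on ergodic actions of compact groups. It is easy when $\dim A\neq 0$ in the ground field, since the form is then the normalized regular trace. To deal with the general case we use the freeness theorem of Skryabin \cite{sk}.

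We then turn to quasi-Hopf algebras. According to \cite{bct}, a quasi-Hopf algebra is involutory if $S^2(h)=S(\beta)\alpha h\beta S(\alpha)$ for all $h$. In characteristic zero a finite dimensional involutory quasi-Hopf algebra is semisimple, and we prove that the converse holds up to a twist. This gives the quasi-Hopf form of the theorem of Larson and Radford. It was conjectured in \cite[Remarks 3.5]{bct} that in an involutory quasi-Hopf algebra the element $\beta S(\alpha)$ always defines a pivotal structure, and hence that the quantum double is involutory. We prove this when the dimension is non-zero in the ground field, and we disprove both assertions in every positive characteristic.

Section~\ref{se:1} collects the results that we need from the literature. The theorem on invariant forms is proved in Section~\ref{se:2}, and the main theorem in Section~\ref{se:3}. Sections~\ref{se:4} and~\ref{se:5} contain the results on quasi-Hopf algebras, and are independent of Sections~\ref{se:2} and~\ref{se:3}.

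\section{Preliminaries}\label{se:1}
Throughout, $k$ is an algebraically closed field of characteristic $p\geq 0$, and $\ot$ stands for $\ot_k$. All algebras and modules are finite dimensional. We write $\Delta(h)=h_1\ot h_2$, and we denote the category of left $H$-modules by $\Mod{H}$. The dual $V^*$ of a module $V$ has the action $(h\cdot \xi)(v)=\xi(S(h)\cdot v)$. By a trace on an algebra we mean a linear form vanishing on all commutators.

Let $H$ be a Hopf algebra. Each of the identities
\begin{equation}\label{eq:inv}
h_2S(h_1)=\va(h)1,\qquad S(h_2)h_1=\va(h)1\qquad (h\in H)
\end{equation}
is equivalent to $S^2=\id$. If $H$ is semisimple, then $\Lambda$ denotes its two-sided integral with $\va(\Lambda)=1$.

In a left $H$-module algebra $A$ we have
\begin{equation}\label{eq:move}
(h\cdot a)b=h_1\cdot \big(a(S(h_2)\cdot b)\big),
\end{equation}
for all $h\in H$ and $a, b\in A$. The subalgebra of invariants is denoted by $A^H$. A non-zero $A$ is $H$-simple if $0$ and $A$ are its only $H$-stable two-sided ideals, and $H$-semiprime if it has no non-zero nilpotent $H$-stable ideal. A right $A$-module $M$ is called equivariant if it is also a left $H$-module and $h\cdot (ma)=(h_1\cdot m)(h_2\cdot a)$. Equivariant left modules and bimodules are defined in the same way. We will use the following results of Skryabin, and of Skryabin and Van Oystaeyen.

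\begin{theorem}\label{th:sk}
Let $H$ be a Hopf algebra and $A$ an $H$-module algebra.
\begin{itemize}
\item[(i)] {\rm (\cite[Theorem 3.5]{sk})} If $A$ is $H$-simple and $M$ is an equivariant right $A$-module, then $M^{\oplus t}$ is a free $A$-module for some $t\geq 1$. In particular, $M$ is projective.
\item[(ii)] {\rm (\cite[Theorem 0.3]{svo})} If $A$ is $H$-semiprime, then it is quasi-Frobenius.
\end{itemize}
\end{theorem}

Applying (i) to the $H^{\rm cop}$-module algebra $A^{\rm op}$, we get the same statement for left modules.

Next we recall some Morita theory from \cite[Sections 7.10--7.12]{egno}. Put $\Cc=\Mod{H}$. For $H$-module algebras $A$ and $B$, let $\Cc_A$ be the category of equivariant right $A$-modules, and ${}_A\Cc_B$ the category of equivariant $(A, B)$-bimodules. Then ${}_A\Cc_A$ is monoidal under $\ot_A$, and acts on ${}_A\Cc_B$ from the left. A Hopf algebra $K$ is Morita equivalent to $H$ if $\Mod{K}$ is tensor equivalent to ${}_A\Cc_A$, for some $A$ such that $\Cc_A$ is an indecomposable exact $\Cc$-module category. This is an equivalence relation, and it holds if and only if $\Mod{D(H)}$ and $\Mod{D(K)}$ are equivalent as braided tensor categories \cite[Theorem 8.12.3]{egno}. In this situation, every indecomposable exact left module category over ${}_A\Cc_A$ is equivalent to ${}_A\Cc_B$, for some $B$ such that $\Cc_B$ is indecomposable and exact.

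The categories ${}_A\Cc_A$ and ${}_A\Cc_B$ depend only on the module categories $\Cc_A$ and $\Cc_B$. We may therefore take for $A$ the internal endomorphism algebra of a simple object. Then $A$ is a simple object of $\Cc_A$, so it is $H$-simple and $A^H\cong\End_{\Cc_A}(A)=k$. The same applies to $B$.

Finally, let $H$ be a quasi-Hopf algebra in the sense of Drinfeld \cite{d}, with antipode $(S, \alpha, \beta)$ normalized by $\va(\alpha)=\va(\beta)=1$. Our conventions are those of \cite{bct}. A twist is an invertible element $F=F^1\ot F^2\in H\ot H$ such that $(\va\ot\id)(F)=(\id\ot\va)(F)=1$. If $F^{-1}=G^1\ot G^2$, then the twisted quasi-Hopf algebra $H_F$ has the same multiplication and the same $S$ as $H$, and
\begin{equation}\label{eq:twist}
\Delta_F(h)=F\Delta(h)F^{-1},\qquad \alpha_F=S(G^1)\alpha G^2,\qquad \beta_F=F^1\beta S(F^2).
\end{equation}
The identity functor, together with the action of $F$, is a tensor equivalence between $\Mod{H}$ and $\Mod{H_F}$. The quasi-Hopf algebra $H$ is involutory if
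\begin{equation}\label{eq:qinv}
S^2(h)=S(\beta)\alpha\, h\, \beta S(\alpha)\quad\mbox{for all }h\in H.
\end{equation}
Then $S(\beta)\alpha$ and $\beta S(\alpha)$ are inverse to each other. Any other antipode of $H$ has the form $(US(-)U^{-1}, U\alpha, \beta U^{-1})$, and passing to it conjugates both sides of \eqref{eq:qinv} by $US(U^{-1})$. So \eqref{eq:qinv} does not depend on the choice of the antipode.

\section{Invariant forms on ergodic module algebras}\label{se:2}
In this Section $H$ is a semisimple Hopf algebra. It will be assumed involutory only from Theorem~\ref{th:trace} on. We borrow a term from the theory of operator algebras.

\begin{definition}
An $H$-module algebra $A$ is called ergodic if it is $H$-simple and $A^H=k1$. Its invariant form $\lambda=\lambda_A:\ A\to k$ is defined by $\Lambda\cdot a=\lambda(a)1$.
\end{definition}

Clearly $\lambda(1)=1$ and $\lambda(h\cdot a)=\va(h)\lambda(a)$. From \eqref{eq:move} we obtain
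\begin{equation}\label{eq:adj}
\lambda((h\cdot a)b)=\lambda(a(S(h)\cdot b)),
\end{equation}
for all $h\in H$ and $a, b\in A$. We first observe that an ergodic algebra behaves like a division algebra.

\begin{lemma}\label{le:div}
Let $A$ be an ergodic $H$-module algebra. Then:
\begin{itemize}
\item[(i)] $0$ and $A$ are the only $H$-stable right ideals of $A$;
\item[(ii)] the bilinear form $(a, b)\mapsto \lambda(ab)$ is non-degenerate;
\item[(iii)] $UV\neq 0$ for all non-zero $H$-submodules $U$ and $V$ of $A$;
\item[(iv)] every $H$-stable subalgebra of $A$ is $H$-simple.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $I\neq 0$ be an $H$-stable right ideal. By Theorem~\ref{th:sk} the module $A/I$ is projective, so there exists $e\in I$ such that $ex=x$ for all $x\in I$. By \eqref{eq:move},
\[
(\Lambda\cdot e)x=\Lambda_1\cdot\big(e(S(\Lambda_2)\cdot x)\big)=\Lambda_1S(\Lambda_2)\cdot x=x
\]
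for all $x\in I$. The element $\Lambda\cdot e\in I$ is a scalar, so it is equal to $1$.

(ii) The set $\{a\in A\mid \lambda(aA)=0\}$ is a right ideal. It is $H$-stable by \eqref{eq:adj} and it does not contain $1$, so it is zero.

(iii) By (i) we have $VA=A$, and therefore $UVA=UA\neq 0$.

(iv) Let $B$ be an $H$-stable subalgebra. It is $H$-semiprime by (iii), hence quasi-Frobenius. If $I\neq B$ is an $H$-stable ideal of $B$, then its left annihilator $U$ in $B$ is therefore non-zero. By \eqref{eq:move}, $U$ is $H$-stable. Since $UI=0$, (iii) gives $I=0$.
\end{proof}

The next result does the work that is done by dimensions in characteristic zero.

\begin{proposition}\label{pr:units}
Let $\gamma$ be an $H$-linear algebra automorphism of an ergodic $H$-module algebra $A$. Then $\gamma$ is diagonalizable, and each of its non-zero eigenspaces contains an invertible element of $A$.
\end{proposition}

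\begin{proof}
The $H$-linear algebra automorphisms of $A$ form a closed subgroup of ${\rm GL}(A)$, so the unipotent part $\gamma_u$ of $\gamma$ is one of them. Put $\delta=\gamma_u-\id$ and $B={\rm Ker}(\delta)$. Then $B$ is an $H$-stable subalgebra, and $\delta$ is an $H$-linear map of $B$-bimodules. Hence $B\cap\delta(A)$ is an $H$-stable ideal of $B$. Suppose that $\delta\neq 0$. Since $\delta$ is nilpotent, this ideal is non-zero. By Lemma~\ref{le:div}(iv) we then have $1=\delta(y)$ for some $y\in A$, and
\[
1=\Lambda\cdot\delta(y)=\delta(\Lambda\cdot y)=\lambda(y)\delta(1)=0.
\]
This contradiction shows that $\gamma$ is diagonalizable.

Write $A=\bigoplus_{c\in G}A_c$, where $G\subset k^\times$ is the set of eigenvalues of $\gamma$. The eigenspaces $A_c$ are $H$-submodules, and $0\neq A_cA_{c'}\subseteq A_{cc'}$ by Lemma~\ref{le:div}(iii). Thus $G$ is a finite group. The algebra $A_1$ is $H$-simple, so its non-zero $H$-stable ideal $A_cA_{c^{-1}}$ is equal to $A_1$. This means that $A$ is strongly graded by $G$, and consequently the multiplication induces isomorphisms
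\[
A_c\ot_{A_1}A_{c'}\cong A_{cc'}.
\]

Let $r_c=\dim A_c/\dim A_1$, a positive rational number. By Theorem~\ref{th:sk}, applied to $A_1$, there exists $t\geq 1$ such that $A_c^{\oplus t}$ is a free right $A_1$-module. Its rank is $tr_c$. Tensoring with $A_{c'}$ we find that $\dim A_{cc'}=r_c\dim A_{c'}$, that is, $r_{cc'}=r_cr_{c'}$. As $G$ is finite, $r_c=1$ for all $c$. Hence $A_c^{\oplus t}\cong A_1^{\oplus t}$, and the Krull--Schmidt Theorem shows that $A_c=xA_1$ for some $x\in A_c$. Now $1\in A_cA_{c^{-1}}=xA_{c^{-1}}$, so $x$ is invertible.
\end{proof}

We can now prove the main result of this Section.

\begin{theorem}\label{th:trace}
Let $H$ be an involutory semisimple Hopf algebra. Then the invariant form of every ergodic $H$-module algebra is a non-degenerate trace.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:div}(ii), $A$ is a Frobenius algebra with form $\lambda$. Let $\nu$ be the Nakayama automorphism, defined by $\lambda(ab)=\lambda(b\nu(a))$. Using \eqref{eq:adj} twice, we compute
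\begin{align*}
\lambda(b\,\nu(h\cdot a))&=\lambda((h\cdot a)b)=\lambda(a(S(h)\cdot b))\\
&=\lambda((S(h)\cdot b)\nu(a))=\lambda(b(S^2(h)\cdot\nu(a))).
\end{align*}
Since $S^2=\id$, the automorphism $\nu$ is $H$-linear, and Proposition~\ref{pr:units} applies to it. If $c$ is an eigenvalue of $\nu$, choose an invertible $x\in A$ with $\nu(x)=cx$. Then
\[
1=\lambda(xx^{-1})=\lambda(x^{-1}\nu(x))=c.
\]
Since $\nu$ is diagonalizable, we conclude that $\nu=\id$.
\end{proof}

\begin{corollary}\label{co:larson}
Let $H$ be an involutory semisimple Hopf algebra. Then every ergodic $H$-module algebra $A$ has a simple module whose dimension is non-zero in $k$. In particular, if $H$ acts on $M_n(k)$ and the only invariants are the scalars, then $n\neq 0$ in $k$.
\end{corollary}

\begin{proof}
For each simple $A$-module $V$ choose a primitive idempotent $e_V$ with $e_VV\neq 0$. In a decomposition of $1$ into orthogonal primitive idempotents, exactly $\dim V$ summands are conjugate to $e_V$. As $\lambda$ is a trace, $1=\lambda(1)=\sum_V\dim(V)\lambda(e_V)$.
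\end{proof}

\begin{remarks}
1) For $A=\End_k(V)$, with $V$ a simple $H$-module, Corollary~\ref{co:larson} is the theorem of Larson \cite{l} that $\dim V\neq 0$ in $k$. The Corollary extends this theorem to projective representations.

2) Theorem~\ref{th:trace} characterizes the involutory Hopf algebras among the semisimple ones. Indeed, $H^*$ is an ergodic $H$-module algebra, and its invariant form is the evaluation at $\Lambda$. If this form is a trace, then $\Delta(\Lambda)$ is symmetric. The identity $\Lambda_1\ot h\Lambda_2=S(h)\Lambda_1\ot\Lambda_2$ and its flip then give $S^2(h)\Lambda_1\ot\Lambda_2=h\Lambda_1\ot\Lambda_2$, and so $S^2=\id$.
\end{remarks}

\section{The Morita class of an involutory semisimple Hopf algebra}\label{se:3}
The aim of this Section is to prove the main theorem. Let $H$ be an involutory semisimple Hopf algebra, $\Cc=\Mod{H}$, and $A$ an ergodic $H$-module algebra with invariant form $\lambda$.

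If $Y$ is a projective left $A$-module with dual bases $y_i\in Y$ and $f_i\in\Hom_A(Y, A)$, we put
\[
t_Y(\psi)=\sum_i\lambda\big(f_i(\psi(y_i))\big),\qquad \psi\in\End_A(Y).
\]
This is the Hattori--Stallings trace followed by $\lambda$. Since $\lambda$ is a trace by Theorem~\ref{th:trace}, $t_Y$ does not depend on the dual bases and is a trace on $\End_A(Y)$. Moreover, $t_Y(\iota)=1$ for every idempotent $\iota$ whose image is isomorphic to $A$.

We will use these traces in the way module traces are used by Schaumann \cite{sch}. A similar passage from symmetric forms to traces on projective objects can be found in \cite{bbg}. The following Lemma expresses $t_Y$ in terms of morphisms of ${}_A\Cc_A$. Note that every object of ${}_A\Cc_A$ is a projective left $A$-module, by Theorem~\ref{th:sk}.

\begin{lemma}\label{le:ec}
For every $Y\in{}_A\Cc_A$ there exist an object $Y'$ and morphisms
\[
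c:\ A\to Y'\ot_AY,\qquad e:\ Y'\ot_AY\to A
\]
in ${}_A\Cc_A$ such that
\begin{equation}\label{eq:ec}
t_Y(\psi)=\lambda\big(e(\id\ot\psi)c(1)\big)
\end{equation}
for all endomorphisms $\psi$ of the left $A$-module $Y$.
\end{lemma}

\begin{proof}
Let $Y'=Y^*$, with its usual $H$-action and with the bimodule structure $(a\xi b)(y)=\xi(bya)$. This bimodule is equivariant, because
\begin{align*}
\big((h_1\cdot a)(h_2\cdot\xi)\big)(y)&=\xi\big((S(h_3)\cdot y)(S(h_2)h_1\cdot a)\big)=\xi\big((S(h)\cdot y)a\big),\\
\big((h_1\cdot\xi)(h_2\cdot b)\big)(y)&=\xi\big((S(h_2)h_3\cdot b)(S(h_1)\cdot y)\big)=\xi\big(b(S(h)\cdot y)\big),
\end{align*}
where the first line uses \eqref{eq:inv}. Since $\lambda$ is non-degenerate, we can define elements $e(\xi\ot y)$ and $\langle y, \xi\rangle$ of $A$ by requiring that
\[
\lambda(e(\xi\ot y)a)=\xi(ya),\qquad \lambda(a\langle y, \xi\rangle)=\xi(ay),
\]
for all $a\in A$. Because $\lambda$ is a trace, these formulas define maps of $A$-bimodules $e:\ Y^*\ot_AY\to A$ and $\langle -, -\rangle:\ Y\ot_AY^*\to A$. Both are $H$-linear. Indeed, by \eqref{eq:inv} and \eqref{eq:adj},
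\begin{align*}
\lambda\big(e(h_1\cdot\xi\ot h_2\cdot y)a\big)&=\xi\big(y(S(h)\cdot a)\big)=\lambda\big((h\cdot e(\xi\ot y))a\big),\\
\lambda\big(a\langle h_1\cdot y, h_2\cdot\xi\rangle\big)&=\xi\big((S(h)\cdot a)y\big)=\lambda\big(a(h\cdot\langle y, \xi\rangle)\big).
\end{align*}

The map $\xi\mapsto\langle -, \xi\rangle$ is an isomorphism of right $A$-modules from $Y^*$ to $\Hom_A(Y, A)$, with inverse $f\mapsto\lambda\circ f$. As $Y$ is projective, the map
\[
\Theta:\ Y^*\ot_AY\to\End_A(Y),\qquad \Theta(\xi\ot y)(z)=\langle z, \xi\rangle y,
\]
is bijective. Let $w=\sum_i\xi_i\ot y_i=\Theta^{-1}(\id)$. For $a\in A$, both $\Theta(aw)$ and $\Theta(wa)$ send $z$ to $za$, so $aw=wa$. For $h\in H$ we have, again by \eqref{eq:inv},
\begin{align*}
\Theta(h\cdot w)(z)&=\sum_i\langle z, h_1\cdot\xi_i\rangle(h_2\cdot y_i)
=\sum_ih_2\cdot\big(\langle S(h_1)\cdot z, \xi_i\rangle y_i\big)\\
&=h_2S(h_1)\cdot z=\va(h)z.
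\end{align*}
Thus $w$ is $H$-invariant, and $c(a)=aw$ defines a morphism in ${}_A\Cc_A$. Finally, the $y_i$ and the $\langle -, \xi_i\rangle$ are dual bases of $Y$, so both sides of \eqref{eq:ec} are equal to $\sum_i\xi_i(\psi(y_i))$.
\end{proof}

We will recognize involutory Hopf algebras by the following criterion.

\begin{lemma}\label{le:crit}
Let $K$ be a Hopf algebra and $V$ a faithful $K$-module. Assume that there exist a $K$-module $V'$ and $K$-linear maps $\bar c:\ k\to V'\ot V$ and $\bar e:\ V'\ot V\to k$ such that
\[
\bar e(\id\ot f)\bar c(1)=\Tr(f)\quad\mbox{for all }f\in\End_k(V).
\]
Then $K$ is involutory.
\end{lemma}

\begin{proof}
The map $j:\ V'\to V^*$, $j(v')=\bar e(v'\ot -)$, is $K$-linear. By the hypothesis, $(j\ot\id)\bar c(1)$ corresponds to $\id_V$ under the identification $V^*\ot V\cong\End_k(V)$. This element is therefore $K$-invariant, which means that $h_2S(h_1)$ acts on $V$ as $\va(h)$, for all $h\in K$. Since $V$ is faithful, \eqref{eq:inv} holds in $K$.
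\end{proof}

\begin{theorem}\label{th:main}
Let $H$ be an involutory semisimple Hopf algebra over an algebraically closed field of arbitrary characteristic. Then every finite dimensional Hopf algebra $K$ which is Morita equivalent to $H$ is involutory.
\end{theorem}

\begin{proof}
As explained in Section~\ref{se:1}, there exist an ergodic $H$-module algebra $A$ and a tensor equivalence $\Phi:\ {}_A\Cc_A\to\Mod{K}$. Through $\Phi$ and the forgetful functor, $\Mod{k}$ becomes an indecomposable exact module category over ${}_A\Cc_A$. So there also exist an ergodic $H$-module algebra $B$ and an equivalence of module categories
\[
\Psi:\ {}_A\Cc_B\to\Mod{k},\qquad \Psi(Y\ot_AM)\cong\Phi(Y)\ot\Psi(M).
\]
Put $P=A\ot B\in{}_A\Cc_B$ and $U=\Psi(P)$.

For $Y\in{}_A\Cc_A$ we have $Y\ot_AP=Y\ot B$. The algebra of all $(A, B)$-bimodule endomorphisms of $Y\ot B$ is $\End_A(Y)\ot B$, where $B$ acts on itself by left multiplication. By Theorem~\ref{th:trace}, applied to $A$ and to $B$,
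\[
\tau_Y=t_Y\ot\lambda_B
\]
is a trace on this algebra. For $Y=A$ it is given by $\tau_A(\chi)=(\lambda_A\ot\lambda_B)(\chi(1\ot 1))$. In particular, $\tau_A(\id_P)=1$.

Let $V=K\oplus k$, the sum of the regular and the trivial $K$-module, and choose $Y$ such that $\Phi(Y)\cong V$. The functor $\Psi$ identifies the subalgebra of $H$-linear elements of $\End_A(Y)\ot B$ with the full matrix algebra $\End_k(V\ot U)$. Hence there exists $\kappa\in k$ such that
\begin{equation}\label{eq:kappa}
\tau_Y(\varphi)=\kappa\,\Tr(\Psi(\varphi)),
\end{equation}
for all endomorphisms $\varphi$ of $Y\ot_AP$ in ${}_A\Cc_B$. The projection of $V$ onto $k$ comes from an idempotent endomorphism $\iota$ of $Y$ with image isomorphic to $A$. Taking $\varphi=\iota\ot\id_P$ in \eqref{eq:kappa} we obtain
\begin{equation}\label{eq:norm}
\kappa\dim U=t_Y(\iota)=1.
\end{equation}

Now let $Y'$, $c$ and $e$ be as in Lemma~\ref{le:ec}. For a bimodule endomorphism $\varphi$ of $Y\ot_AP$, define the bimodule endomorphism
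\[
\varphi^\flat=(e\ot\id_P)(\id_{Y'}\ot\varphi)(c\ot\id_P)
\]
of $P$. If $\varphi=\psi\ot b$, then $\varphi^\flat(1\ot 1)=e(\id\ot\psi)c(1)\ot b$. It follows from \eqref{eq:ec}, by linearity, that
\begin{equation}\label{eq:partial}
\tau_A(\varphi^\flat)=\tau_Y(\varphi)\quad\mbox{for all }\varphi.
\end{equation}

Put $V'=\Phi(Y')$, and let $\bar c:\ k\to V'\ot V$ and $\bar e:\ V'\ot V\to k$ be the $K$-linear maps corresponding to $c$ and $e$. Given $f\in\End_k(V)$, let $\varphi$ be the morphism in ${}_A\Cc_B$ such that $\Psi(\varphi)=f\ot\id_U$. Since $\Psi$ is a module functor, $\Psi(\varphi^\flat)=s\,\id_U$, where $s=\bar e(\id\ot f)\bar c(1)$. Thus $\varphi^\flat=s\,\id_P$, and \eqref{eq:partial}, \eqref{eq:kappa} and \eqref{eq:norm} give
\[
s=\tau_A(\varphi^\flat)=\tau_Y(\varphi)=\kappa\dim(U)\Tr(f)=\Tr(f).
\]
By Lemma~\ref{le:crit}, $K$ is involutory.
\end{proof}

\begin{corollary}\label{co:kap}
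Let $H$ and $K$ be semisimple Hopf algebras such that $\Mod{D(H)}$ and $\Mod{D(K)}$ are equivalent as braided tensor categories. Then $H$ is involutory if and only if $K$ is involutory. This applies, in particular, if $\Mod{H}$ and $\Mod{K}$ are tensor equivalent.
\end{corollary}

\begin{corollary}\label{co:twists}
Let $H$ be an involutory Hopf algebra which is semisimple or cosemisimple. Then every Hopf algebra obtained from $H$ by a finite sequence of duals, Hopf algebra twists and $2$-cocycle deformations is involutory.
\end{corollary}

\begin{proof}
We may assume that $H$ is semisimple. Consider the class of Hopf algebras that are Morita equivalent to $H$ or to $H^{\rm cop}$. By Theorem~\ref{th:main} all its members are involutory. It is closed under twists and under $K\mapsto K^{\rm cop}$. It is closed under duals, because the dual of $\Mod{K}$ with respect to $\Mod{k}$ is $\Mod{K^*}$, up to the order of the tensor product \cite[Section 7.12]{egno}. Finally, a cocycle deformation of $K$ is the dual of a twist of $K^*$.
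\end{proof}

The well-known Jordanian twist shows that the semisimplicity of $H$ cannot be omitted from Theorem~\ref{th:main}.

\begin{example}\label{ex:jordan}
Assume that $p>0$. Let $H$ be the cocommutative Hopf algebra generated by primitive elements $h$ and $x$, with relations $[h, x]=x$, $h^p=h$ and $x^p=0$. Let $e_i$, $i\in{\mathbb Z}/p$, be the primitive idempotents of $k[h]$, with $he_i=ie_i$. Put $g=1+x$ and $F=\sum_ie_i\ot g^i$. From $xe_i=e_{i+1}x$ and $ghg^{-1}=h-xg^{-1}$ we get
\[
\Delta_F(g)=g\ot g,\qquad \Delta_F(h)=h\ot g^{-1}+1\ot h.
\]
Hence $(\id\ot\Delta_F)(F)=F_{12}F_{13}$. Since $(\Delta\ot\id)(F)=F_{13}F_{23}$, the twist $F$ satisfies the $2$-cocycle condition, and $H_F$ is a Hopf algebra. The square of its antipode sends $h$ to $g^{-1}hg\neq h$.
\end{example}

\section{Involutory quasi-Hopf algebras of non-zero dimension}\label{se:4}
In this Section we determine, up to twist, the involutory quasi-Hopf algebras whose dimension is non-zero in $k$, and we prove the conjecture of \cite{bct} for them.

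Let $H$ be a semisimple quasi-Hopf algebra. An invertible element $\piv$ such that $S^2(h)=\piv^{-1}h\piv$ for all $h$ defines natural isomorphisms $j_V:\ V\to V^{**}$, given by the action of $\piv^{-1}$, and all natural isomorphisms $V\to V^{**}$ arise in this way. The categorical traces of $j_V$ and of $(j_V^{-1})^*$ are
\[
d_+(V)=\Tr_V(\piv^{-1}\beta S(\alpha)),\qquad d_-(V)=\Tr_V(\piv S(\beta)\alpha).
\]
If $V$ is simple, then both are non-zero, and $|V|^2=d_+(V)d_-(V)$ does not depend on $\piv$, see \cite{eno} or \cite[Section 4.8]{egno}. The sum of the $|V|^2$ over the simple modules is the global dimension of $\Mod{H}$. We say that $\piv$ is pivotal if $j$ is monoidal. In this case $\va(\piv)=1$ and $j_{V^*}=(j_V^{-1})^*$, and the second equality means that $S(\piv)=\piv^{-1}$.

The following Lemma is a consequence of the results of Etingof, Nikshych and Ostrik.

\begin{lemma}\label{le:eno}
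If $H$ is semisimple and $\Mod{H}$ has non-zero global dimension, then $H$ has a pivotal element such that $d_+(V)=d_-(V)=\dim V$ in $k$, for every simple module $V$.
\end{lemma}

\begin{proof}
For $p=0$ this is \cite[Propositions 8.23 and 8.24]{eno}. For $p>0$, the category $\Mod{H}$ lifts to the ring of Witt vectors $W(k)$, by \cite[Theorem 9.3]{eno}. Extending scalars to an algebraic closure of the field of fractions, we obtain a fusion category with the same fusion rules. Its Frobenius--Perron dimensions are the integers $\dim V$. By the two Propositions just quoted, it has a spherical structure $j$ such that $j_V$ has trace $\dim V$.

For $V$ simple, the squared norm $(\dim V)^2$ of the lift of $V$ reduces to $|V|^2\neq 0$, so $\dim V$ is a unit in $W(k)$. Over $W(k)$, the trace $\Hom(V, V^{**})\to W(k)$ is a map between free modules of rank one which is non-zero modulo $p$, so it is an isomorphism. Therefore $j_V$ is defined and invertible over $W(k)$. The reduction of $j$ modulo $p$ has the required properties.
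\end{proof}

\begin{theorem}\label{th:quasi}
For a finite dimensional quasi-Hopf algebra $H$, the following assertions are equivalent:
\begin{itemize}
\item[(i)] $H$ is semisimple and $\Mod{H}$ has non-zero global dimension;
\item[(ii)] $\dim H\neq 0$ in $k$, and $H_F$ is involutory for some twist $F$.
\end{itemize}
Moreover, if $H$ is involutory and $\dim H\neq 0$ in $k$, then $\beta S(\alpha)$ is pivotal and $D(H)$ is involutory.
\end{theorem}

\begin{proof}
Assume first that $H$ is involutory and $\dim H\neq 0$ in $k$. Then $H$ is semisimple, by the trace formula of \cite{bt}; see \cite[Section 5]{bct}. Computing $|V|^2$ with the element $\beta S(\alpha)$, we find $|V|^2=(\dim V)^2$, so the global dimension is $\dim H\neq 0$. Since (i) is invariant under twists, this proves that (ii) implies (i).

In the same situation, let $\piv$ be as in Lemma~\ref{le:eno}. The element $\piv^{-1}\beta S(\alpha)$ is central, and its trace on every simple module $V$ is $\dim V\neq 0$. Hence $\beta S(\alpha)=\piv$ is pivotal. By \cite[Propositions 3.2 and 3.4]{bct}, the double of an involutory quasi-Hopf algebra in which $\beta S(\alpha)$ is pivotal is involutory. This proves the last assertion.

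Now assume (i), and let $\piv$ be as in Lemma~\ref{le:eno}. Then $\dim H=\sum_V|V|^2\neq 0$. For a simple module $V$, let $H\ot H$ act on $\End_k(V)$ by $(a\ot b)\triangleright x=axS(b)$. These are pairwise non-isomorphic simple $H\ot H$-modules. For $a\in H$, consider the linear form
\[
\ell_a(x)=\Tr_V(\piv^{-1}xS(a))
\]
on $\End_k(V)$. For every twist $F$, \eqref{eq:twist} and the identity $S^2(G^1)\piv^{-1}=\piv^{-1}G^1$ show that
\begin{equation}\label{eq:blocks}
\beta_F=F\triangleright\beta\ \mbox{ in }\End_k(V),\qquad \ell_{\alpha_F}(x)=\ell_\alpha(F^{-1}\triangleright x).
\end{equation}

We have $\ell_\alpha(\beta)=\dim V=\ell_1(\piv)$, and this scalar is non-zero. Consequently
\[
\End_k(V)=k\beta\oplus{\rm Ker}(\ell_\alpha)=k\piv\oplus{\rm Ker}(\ell_1).
\]
Choose a linear automorphism $F_V$ of $\End_k(V)$ sending $\beta$ to $\piv$ and ${\rm Ker}(\ell_\alpha)$ onto ${\rm Ker}(\ell_1)$. Then $\ell_\alpha\circ F_V^{-1}=\ell_1$, and $F_V=\id$ if $V$ is the trivial module. Since $H\ot H$ is semisimple, it has an invertible element $F$ that acts as $F_V$ on each $\End_k(V)$ and as the identity on all other simple modules. It acts as the identity on the outer tensor products $k\ot W$ and $W\ot k$, for all $W$, so it is a twist. By \eqref{eq:blocks}, $\beta_F=\piv$ and $\alpha_F=1$. Therefore $S(\beta_F)\alpha_F=\piv^{-1}$ and $\beta_FS(\alpha_F)=\piv$, and $H_F$ satisfies \eqref{eq:qinv}.
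\end{proof}

In characteristic zero the global dimension never vanishes \cite[Theorem 2.3]{eno}. We obtain the following version of the theorem of Larson and Radford.

\begin{corollary}
A finite dimensional quasi-Hopf algebra over an algebraically closed field of characteristic zero is semisimple if and only if it is twist equivalent to an involutory quasi-Hopf algebra.
\end{corollary}

\section{An involutory quasi-Hopf algebra with non-involutory double}\label{se:5}
We end by showing that the last assertion of Theorem~\ref{th:quasi} fails without the hypothesis on the dimension. We use the fact that the quantum double commutes with twisting: $D(H_F)\cong D(H)_F$ as quasi-bialgebras, where $F$ is viewed in $D(H)\ot D(H)$. Indeed, $\Mod{D(H)}$ is the center of $\Mod{H}$, compatibly with the forgetful functors \cite{hn, m}, and the tensor equivalence defined by $F$ does not change the underlying modules.

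\begin{theorem}\label{th:counter}
If $p>0$, then there exists an involutory quasi-Hopf algebra of dimension $p^4$ over $k$ whose quantum double is not involutory, and in which $\beta S(\alpha)$ is not pivotal.
\end{theorem}

\begin{proof}
Let $L$ be the Lie algebra with basis $x, y, z, t$, where $[x, y]=z$ and $z, t$ are central. The elements $x^p, y^p, z^p, t^p$ of $U(L)$ are central and primitive, so
\[
H=U(L)/(x^p, y^p, z^p, t^p)
\]
is a cocommutative Hopf algebra of dimension $p^4$. Put
\[
b=xyz^{p-2}t^{p-1},\qquad c=xb-bx=xz^{p-1}t^{p-1}.
\]
These elements lie in the ideal $Ht^{p-1}$, which is stable under $S$ and has square zero. The element $c$ is central, since $[y, c]=-z^pt^{p-1}=0$, and $S(c)=(-1)^{2p-1}c=-c$.

Consider the twist $F=1\ot 1+S(b)\ot x$, with inverse $1\ot 1-S(b)\ot x$. By \eqref{eq:twist} we have $\alpha_F=1-bx$ and $S(\beta_F)=1+xb$. Hence
\[
S(\beta_F)\alpha_F=\alpha_FS(\beta_F)=1+c,\qquad \beta_FS(\alpha_F)=S(1+c)=1-c.
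\]
Since $c$ is central, $c^2=0$ and $S^2=\id$, the quasi-Hopf algebra $H_F$ is involutory.

The antipode of the Hopf algebra $D(H)$ is an involution, because this is so for $H$ and $H^*$. The distinguished elements of $D(H)_F$ are again $\alpha_F$ and $\beta_F$. So $D(H)_F$ is involutory if and only if $c$ is central in $D(H)$. In $D(H)$ we have
\[
v\varphi-\varphi v=v\cdot\varphi,\quad\mbox{where }(v\cdot\varphi)(h)=\varphi(hv-vh),
\]
for all $v\in L$ and $\varphi\in H^*$. Thus $z$ and $t$ are central in $D(H)$, and
\[
c\varphi-\varphi c=(x\cdot\varphi)z^{p-1}t^{p-1}.
\]
If $\varphi(z)\neq 0$, then $(x\cdot\varphi)(y)=-\varphi(z)\neq 0$, and the right hand side is a non-zero element of $D(H)=H^*\ot H$. It follows that $D(H_F)\cong D(H)_F$ is not involutory. By \cite[Propositions 3.2 and 3.4]{bct}, $\beta_FS(\alpha_F)$ cannot be pivotal.
\end{proof}

\begin{remark}
In this example both $H$ and $H_F$ are involutory, and $D(H)$ is involutory, while $D(H_F)$ is not. So even among involutory quasi-Hopf algebras, the property of having an involutory double is not invariant under twists.
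\end{remark}

\end{document}
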